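\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\hcX{\widehat{\mathcal{X}}}
\def\hth{{\widehat{\theta}}}

\begin{document}

\title{The Optimal Redundancy of Joint Fixed-Rate Universal\\ Lossy Coding and Identification of Memoryless Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the distortion redundancy of fixed-rate lossy block codes whose decoder must also identify a memoryless source on a general alphabet. For $k$-parameter classes that are Lipschitz in variational distance and satisfy a Vapnik--Chervonenkis condition, Raginsky obtained redundancy and identification error $O(\sqrt{n^{-1}\log n})$ at block length $n$. Under the same conditions, we obtain redundancy $(k+\frac12)|D'_\theta(R)|n^{-1}\log n+O(n^{-1})$, where $D_\theta$ is the distortion-rate function, with no rate overhead and no memory. The identification error is $O(n^{-1/2})$ in the mean and $O(\sqrt{n^{-1}\log\log n})$ almost surely. An example shows that the coefficient $k+\frac12$ is the best possible under these conditions. For classes that are Lipschitz in Hellinger distance the coefficient drops to $(k+1)/2$, and we prove matching lower bounds, both for almost every parameter and, up to $O(n^{-1})$, in the minimax sense. The method also covers unbounded distortion measures with a finite second moment, and nonparametric classes.

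\medskip\noindent{\bf Keywords:} Distortion redundancy, Hellinger distance, minimum-distance estimation, universal vector quantization, Vapnik--Chervonenkis dimension.
\end{abstract}

\section{Introduction}

Rissanen \cite{Ris} showed that a universal lossless code for a smooth $k$-parameter class pays $(k/2)\log n$ nats per block of length $n$. This is also the cost of describing the parameter as accurately as it can be estimated. Raginsky \cite{Rag} posed the corresponding problem for fixed-rate lossy codes: from one message, the decoder is to recover both the data, with nearly optimal distortion, and the distribution $P_\theta$ that generated them. His main theorem assumes that $\theta$ ranges over a bounded subset of $\R^k$, that $\theta\mapsto P_\theta$ is Lipschitz in variational distance, that the sets $\{p_\theta>p_\eta\}$ form a Vapnik--Chervonenkis (VC) class, and that the distortion is a power of a bounded metric. It provides codes with memory $n$ and rate $R+O(n^{-1}\log n)$ whose distortion redundancy and almost sure identification error are both $O(\sqrt{n^{-1}\log n})$. Lower bounds were left as an open problem. Later work extended the scheme to mixing sources \cite{Rag2} and to totally bounded classes \cite{SD}, with parametric redundancies of essentially the same order.

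Much smaller redundancies are known for related problems. For a known source on a finite alphabet, the optimum is asymptotic to $|D'(R)|\log n/(2n)$ under regularity conditions (Pilc \cite{Pilc}; Zhang, Yang and Wei \cite{ZYW}). Yang and Zhang extended the upper bound to abstract alphabets \cite{YZ1}, and found the optimal coefficient of $n^{-1}\log n$ for unknown sources on finite alphabets \cite{YZ2}. Chou, Effros and Gray \cite{CEG} obtained a cost of universality of $(k/2)n^{-1}\log n$, under the hypothesis that the loss from using the optimal $n$-block code of a wrong parameter is locally quadratic. None of these results concerns identification.

In the present work we show that, for regular $k$-parameter classes on general alphabets, the optimal redundancy of joint coding and identification is
\[
\frac{k+1}{2}\,|D'_\theta(R)|\,\frac{\log n}{n}+O\Big(\frac1n\Big).
\]
Nothing is assumed about the existence, uniqueness or smoothness of optimal codes or test channels. One might expect the same formula under the hypotheses of \cite{Rag} alone, but this is false. We prove that the best coefficient under those hypotheses is exactly $k+\frac12$. In both cases the source is identified at the parametric rate.

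Our construction departs from that of \cite{Rag} in two ways. First, the mismatch estimate used there holds for every code and is linear in the variational distance. We build particular codes whose mismatch loss is quadratic in the Hellinger distance. Second, we do not let the parameter estimate select the code. The encoder selects the code by its distortion, and then describes an estimate relative to the index of that code. A chaining argument shows that this description costs only $O(1)$ nats on average.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and its converse, Theorem~\ref{thm:conv}. Section~\ref{sec:ext} gives comparisons and extensions. Section~\ref{sec:ex} gives examples, including the one that requires the coefficient $k+\frac12$, and Section~\ref{sec:sum} lists some remaining questions. The technical proofs are in the appendices.

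\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and a rate of $R>0$ nats per letter is fixed throughout. We write $Pg=\int g\,dP$, and $P_{x^n}$ denotes the empirical distribution of $x^n$. The source alphabet $\cX$ and the reproduction alphabet $\hcX$ are standard Borel spaces. The source $\{X_i\}$ is i.i.d.\ according to a member of a class $\{P_\theta:\theta\in\Theta\}$. The $P_\theta$ have densities $p_\theta$ with respect to a $\sigma$-finite measure, which we omit from integrals.

The distortion measure $\rho:\cX\times\hcX\to[0,\infty)$ is measurable. We put $\rho(x^n,y^n)=\sum_i\rho(x_i,y_i)$ and $\rho(x^n,\Gamma)=\min_{y^n\in\Gamma}\rho(x^n,y^n)$. We assume that there are measurable functions $u\ge1$ and $v\ge0$, a constant $K\ge1$, and a letter $a_*$ with $v(a_*)=0$, such that
\begin{equation}\label{eq:growth}
\rho(x,y)\le u(x)+v(y),\qquad v(y)\le K[\rho(x,y)+u(x)]
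\end{equation}
for all $x,y$. Every bounded $\rho$ qualifies, with $u$ constant and $v=0$. So does every power $\rho=d^p$ of a possibly unbounded metric, with $u=1+2^pd(\cdot,a_*)^p$, $v=2^pd(\cdot,a_*)^p$ and $K=4^p$.

If $Pu<\infty$, the distortion-rate function
\[
D_P(r)=\inf\{\E\rho(X,Y):X\sim P,\ I(X;Y)\le r\}
\]
is finite, convex and nonincreasing. Let $-s_P$ be its right derivative at $R$. We abbreviate $D_{P_\theta}$ and $s_{P_\theta}$ to $D_\theta$ and $s_\theta$.

\begin{definition}[admissible source]
A source $P$ is {\em admissible} if $Pu^2<\infty$ and $s_P>0$. For $B=1,2,\dots$, let
\[
\cP_B=\{P:Pu^2\le B,\ 1/B\le s_P\le B\}.
\]
\end{definition}

The condition $s_P>0$ says only that $D_P(R)>\inf_rD_P(r)$. It is also in force in \cite{Rag}, through Proposition~1 of that paper. If $\cX\subseteq\hcX\subseteq\R^d$ and $\rho(x,y)=\|x-y\|^p$, it holds for every absolutely continuous $P$ with $Pu<\infty$. {\em All the $P_\theta$ are assumed admissible.} Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $R,K,B$ and may change from line to line.

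\begin{definition}[joint scheme]
An {\em $n$-block scheme} consists of an encoder, which produces a message $S$ with at most $e^{nR}$ possible values, and two decoders, which produce a reproduction $\phi(S)\in\hcX^n$ and an estimate $\hth=\psi(S)\in\Theta$. The encoder may be randomized and may use any number of past source letters. The scheme has {\em zero memory} if $S$ is a function of the current block $X^n$.
\end{definition}

The distortion redundancy of a scheme, and its equivalent in nats per block, are
\[
\delta_n(\theta)=\frac1n\E_\theta\rho(X^n,\phi(S))-D_\theta(R),\qquad r_n(\theta)=\frac{n\delta_n(\theta)}{s_\theta}.
\]
We use the variational, Hellinger and weighted Hellinger distances
\[
d_V(P,P')=\tfrac12\int|p-p'|,\quad d_H^2(P,P')=\int(\sqrt p-\sqrt{p'})^2,\quad d_u^2(P,P')=\int u\,(\sqrt p-\sqrt{p'})^2 .
\]
They satisfy $d_V\le d_H\le d_u$ and $d_H^2\le2d_V$. For bounded $\rho$, $d_u$ is a constant multiple of $d_H$. If $|g|\le1$ and $d_H(P,P')\le\epsilon$, the triangle and Cauchy--Schwarz inequalities give
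\begin{equation}\label{eq:hell}
\sqrt{Pg^2}\le\sqrt{P'g^2}+\epsilon,\qquad|Pg-P'g|\le\epsilon\big(2\sqrt{P'g^2}+\epsilon\big).
\end{equation}

\section{Joint universal coding and modeling with optimal redundancy}\label{sec:main}

We begin with two propositions, proved in Appendices~\ref{app:ach} and~\ref{app:conv}. The first provides codebooks, of a range of sizes, that serve a whole Hellinger ball of sources. The maximum over $l$ inside the expectation will allow the size to depend on the data.

\begin{proposition}\label{prop:ach}
Let $P_0\in\cP_B$, $s=s_{P_0}$ and $0<\epsilon\le c$.

(a) Let $n\ge\epsilon^{-2}$ and $|\tau|\le\epsilon$. There are codebooks $\Gamma_l\subseteq\hcX^n$, indexed by the integers $0\le l\le n\epsilon$, with $a_*^n\in\Gamma_l$ and $|\Gamma_l|\le e^{n(R-\tau)-l}$, such that every $P$ with $d_u(P,P_0)\le\epsilon$ satisfies
\begin{equation}\label{eq:ach}
\E_P\max_l\{\rho(X^n,\Gamma_l)-2sl\}\le nD_P(R)+s\big(n\tau+\tfrac12\log n\big)+Cn\epsilon^2 .
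\end{equation}

(b) $D_{P_0}$ is differentiable at $R$, and $|s_P-s|\le C\epsilon$ whenever $d_u(P,P_0)\le\epsilon$.
\end{proposition}

The second says that a code pays $\frac12\log n$ nats, plus whatever part of its rate it fails to use on the actual source.

\begin{proposition}\label{prop:conv}
If $P_\theta\in\cP_B$, then every $n$-block scheme satisfies
\[
\Big(1+\frac{\log n}{nR}\Big)r_n(\theta)\ge\tfrac12\log n+nR-H_\theta(S)-C,
\]
where $H_\theta(S)$ is the entropy of the message under $P_\theta$.
\end{proposition}

Taking $\epsilon=n^{-1/2}$, $\tau=0$ and $l=0$ in (\ref{eq:ach}), we settle the case of a known source.

\begin{corollary}\label{cor:known}
For an admissible $P$, the least per-letter distortion of an $n$-block code of rate $R$ is
\[
D_P(R)+|D'_P(R)|\frac{\log n}{2n}+O\Big(\frac1n\Big).
\]
\end{corollary}

We can now state the main result.

\begin{theorem}\label{thm:main}
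Assume the following conditions.
\begin{enumerate}
\item There are $N_0,\kappa$ such that, for each $0<\epsilon\le1$, the class $\{P_\theta\}$ can be partitioned into at most $N_0\epsilon^{-\kappa}$ cells of $d_u$-diameter at most $\epsilon$.
\item The Yatracos class $\{\{p_\theta>p_\eta\}:\theta,\eta\in\Theta\}$ has finite VC dimension $V$.
\end{enumerate}
Then there are zero-memory $n$-block schemes, of rate at most $R$, such that for every $\theta\in\Theta$
\begin{equation}\label{eq:red}
\delta_n(\theta)\le\frac{\kappa+1}{2}\,|D'_\theta(R)|\,\frac{\log n}{n}+O\Big(\frac1n\Big)
\end{equation}
and
\begin{equation}\label{eq:id}
\E_\theta\,d_V(P_\theta,P_\hth)=O\Big(\frac1{\sqrt n}\Big),\qquad d_V(P_\theta,P_\hth)=O\Big(\sqrt{\frac{\log\log n}{n}}\Big)\quad\text{a.s.}
\end{equation}
The constant in (\ref{eq:red}) is uniform over each $\cP_B$. Those in (\ref{eq:id}) depend only on $V$.
\end{theorem}

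\begin{proof}
Partition the class into $N\le N_0n^{\kappa/2}$ cells of diameter at most $n^{-1/2}$, and pick a source $P_j$ in the $j$th cell. Let $\cA_n$ consist of the sets $\{p_i>p_j\}$, $1\le i,j\le N$, and write $\|\mu\|_n=\max_{A\in\cA_n}|\mu(A)|$. Then $d_V(P_i,P_j)=\|P_i-P_j\|_n$. Call an index $i$ {\em plausible} for $x^n$ if
\[
\|P_i-P_{x^n}\|_n\le\min_{i'}\|P_{i'}-P_{x^n}\|_n+10n^{-1/2}.
\]
Once the cell of the source is known, a plausible index is cheap to describe. This is the content of the following lemma, proved in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
For each $j$ there are integers $0\le l_j(i)\le\log N+2$ with $\sum_{i=1}^Ne^{-l_j(i)}\le1$, and a map $i_j:\cX^n\to\{1,\dots,N\}$, with the following properties. The index $i_j(x^n)$ is plausible for every $x^n$. If $d_H(P,P_j)\le n^{-1/2}$, then $\E_P\,l_j(i_j(X^n))$ is bounded by a constant depending only on $V,N_0,\kappa$.
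\end{lemma}

{\em The scheme.} Consider the integers $B\ge1$ for which $\log N+B+2\le\sqrt n$ and Proposition~\ref{prop:ach} applies with $\epsilon=n^{-1/2}$. Any fixed $B$ is among them for large $n$. For each such $B$ and each cell $j$ that meets $\cP_B$, apply the proposition to a source in the intersection, with $n\tau=\log N+B$. Call the resulting codebooks $\Gamma_l^{B,j}$. The messages are the quadruples
\[
(B,j,i,y^n),\qquad1\le i\le N,\quad y^n\in\Gamma^{B,j}_{l_j(i)} .
\]
Their number is at most $\sum_{B,j,i}e^{nR}N^{-1}e^{-B}e^{-l_j(i)}\le e^{nR}$. Among the messages whose $i$ is plausible for $X^n$, the encoder sends one that minimizes $\rho(X^n,y^n)$. The decoders output $y^n$ and the parameter of $P_i$. (For the finitely many $n$ with no messages, use $a_*^n$ and any estimate.)

{\em Distortion.} Let $P_\theta\in\cP_B$ lie in cell $j$, let $n$ be large, and put $L=l_j(i_j(X^n))$. Every word of $\Gamma_L^{B,j}$ is available to the encoder. If $s$ is the slope for which these codebooks were designed, then
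\[
\rho(X^n,\phi(S))\le\rho(X^n,\Gamma_L^{B,j})\le\max_l\{\rho(X^n,\Gamma_l^{B,j})-2sl\}+2sL .
\]
By (\ref{eq:ach}) and Lemma~\ref{lem:chain}, $n\delta_n(\theta)\le s(\log N+\frac12\log n)+O(1)$. Proposition~\ref{prop:ach}(b) gives $|s-s_\theta|\le Cn^{-1/2}$, and (\ref{eq:red}) follows.

{\em Identification.} Let $\Delta_n=\sup_A|P_{X^n}(A)-P_\theta(A)|$, where $A$ ranges over the countable VC class $\bigcup_m\cA_m$. The transmitted index $i$ is plausible and $d_V(P_\theta,P_j)\le n^{-1/2}$, so
\[
d_V(P_\theta,P_i)\le n^{-1/2}+\|P_i-P_j\|_n\le2\|P_j-P_{X^n}\|_n+11n^{-1/2}\le2\Delta_n+13n^{-1/2}.
\]
Since $\E_\theta\Delta_n\le C_Vn^{-1/2}$ (Appendix~\ref{app:tools}), the first half of (\ref{eq:id}) holds. Next, $n\Delta_n$ is a submartingale, and the bounded differences inequality gives $\E_\theta e^{tn\Delta_n}\le\exp(tC_V\sqrt n+nt^2/8)$ for $t>0$. By Doob's inequality,
\[
\Pr\Big\{\max_{m\le n}m\Delta_m>(C_V+z)\sqrt n\Big\}\le e^{-2z^2}.
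\]
Take $n=2^b$ and $z^2=\log b$ for $b=2,3,\dots$, and apply the Borel--Cantelli lemma.
\end{proof}

\begin{corollary}\label{cor:param}
Let $\Theta\subset\R^k$ be bounded, and assume Condition 2). Then (\ref{eq:red}) and (\ref{eq:id}) hold, with the coefficient $(\kappa+1)/2$ equal to
\begin{enumerate}
\item[(a)] $(k+1)/2$, if $\theta\mapsto P_\theta$ is Lipschitz for $d_u$;
\item[(b)] $k+\frac12$, if it is Lipschitz for $d_V$ and $\rho$ is bounded;
\item[(c)] $2k+\frac12$, if it is Lipschitz for $d_V$ and $\sup_\theta P_\theta u^2<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Partition $\Theta$ by cubes. In case (a) this gives $\kappa=k$. In case (b), $d_u^2=O(d_V)$, so $\kappa=2k$. In case (c), $d_u^4(P,P')\le d_H^2(P,P')(Pu^2+P'u^2)=O(d_V(P,P'))$, so $\kappa=4k$.
\end{proof}

\begin{remark}
Because $d_V\le1$, the uniform local Lipschitz condition of \cite{Rag} is equivalent to a global one. Thus (b) covers the setting of \cite[Theorem~1]{Rag}. Case (c) covers the unbounded setting of \cite[Sec.~IV-D]{Rag}, where the redundancy bound was $\epsilon+O((n^{-1}\log n)^{1/4})$ at rate $R+\epsilon+o(1)$. The use of minimum-distance estimates \cite{Yat,DL} in this problem is due to \cite{Rag}.
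\end{remark}

We turn to lower bounds. Call $\theta\in\Theta\subset\R^k$ {\em regular} if $\liminf_{\eta\to\theta}d_V(P_\eta,P_\theta)/\|\eta-\theta\|>0$.

\begin{theorem}\label{thm:conv}
Let $\Theta\subset\R^k$, and consider any sequence of $n$-block schemes, with any amount of memory.

(a) Suppose that $n^\alpha d_V(P_\theta,P_\hth)\to0$ in probability for each $\theta$ and each $\alpha<1/2$. Then, for Lebesgue-almost every regular $\theta$ and every $\gamma>0$,
\[
\delta_n(\theta)\ge\Big(\frac{k+1}2-\gamma\Big)|D'_\theta(R)|\frac{\log n}n
\]
for all $n$ outside a set of density zero.

(b) Suppose that $\Theta$ contains a cube $M$ on which $P_\theta\in\cP_B$, $d_V(P_\theta,P_\eta)\ge\|\theta-\eta\|/B$ and $\E_\theta d_V(P_\theta,P_\hth)\le B/\sqrt n$. Then $\sup_{\theta\in M}r_n(\theta)\ge\frac{k+1}2\log n-O(1)$.
\end{theorem}

\begin{proof}
Let the parameter be a random variable $\vartheta$, uniform on a finite set of sources in $\cP_B$. Averaging Proposition~\ref{prop:conv} and using $H(S)\le nR$, we get
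\begin{equation}\label{eq:key}
\Big(1+\frac{\log n}{nR}\Big)\E r_n(\vartheta)\ge\tfrac12\log n+I(\vartheta;S)-C .
\end{equation}

For (b), let $\vartheta$ be uniform on $M\cap n^{-1/2}\mathbb Z^k$, and let $\vartheta'$ be the point of this grid whose source is nearest to $P_\hth$ in $d_V$. The integer vector $\sqrt n(\vartheta-\vartheta')$ has mean norm at most $2B^2$, and hence bounded entropy. So $H(\vartheta|S)=O(1)$ and $I(\vartheta;S)\ge\frac k2\log n-O(1)$. Now apply (\ref{eq:key}).

For (a), the regular points are covered by countably many bounded sets $\Theta'$, on each of which $P_\theta\in\cP_B$ and $d_V(P_\theta,P_\eta)\ge\|\theta-\eta\|/B$ for some $B$. Fix $\Theta'$ and a rational $\gamma>0$. Choose $\alpha,\beta\in(0,1/2)$ with $(1-\beta)\alpha k>k/2-\gamma$. Let $E_n$ be the set of $\theta\in\Theta'$ for which
\[
\Pr\nolimits_\theta\{d_V(P_\theta,P_\hth)>n^{-\alpha}\}\le\beta\quad\text{and}\quad r_n(\theta)<\big(\tfrac{k+1}2-\gamma\big)\log n .
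\]
If $E_n$ is nonempty, let $\vartheta$ be uniform on a maximal subset with mutual distances greater than $2Bn^{-\alpha}$, and let $J$ be its size. The message determines $\vartheta$ with error probability at most $\beta$. Fano's inequality and (\ref{eq:key}) give
\[
(1-\beta)\log J\le(k/2-\gamma)\log n+O(1).
\]
By maximality, $E_n$ lies in a union $U_n$ of $J$ balls, of total volume $O(Jn^{-\alpha k})=O(n^{-\zeta})$ for some $\zeta>0$. Thus $\sum_n\mathrm{vol}(U_n)/n<\infty$, and almost every $\theta$ satisfies $\sum_{n:\,\theta\in U_n}1/n<\infty$. For such $\theta$ the set $\{n:\theta\in U_n\}$ has density zero, by Kronecker's lemma. Each $\theta\in\Theta'$ meets the first condition defining $E_n$ for all large $n$, so (a) follows.
\end{proof}

\begin{remark}
Part (a) is a lossy counterpart of Rissanen's converse \cite{Ris}, and the packing argument is modeled on his.
\end{remark}

\section{Comparisons and extensions}\label{sec:ext}

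\subsection{Comparison with redundancy bounds without identification}

Corollary~\ref{cor:known} supplies a converse to the abstract-alphabet bound of \cite{YZ1}, and reduces the remainder in \cite{ZYW,YZ1} from $o(n^{-1}\log n)$ to $O(n^{-1})$. Our estimate of the probability of a distortion ball uses exponential tilting, as in \cite{YZ1}. The converse rests on Csisz\'ar's dual representation \cite{Csi}, used as in the pointwise bounds of Kontoyiannis \cite{Kon}.

Two recent papers treat a known source under other criteria. Tan \cite{Tan} finds the term $\frac12\log n+O(1)$ for finite alphabets at a fixed excess-distortion probability. Fan \cite{Fan} finds the logarithmic coefficients for variable-length codes. Fan's converse applies the Kolmogorov--Rogozin inequality under the backward channel, and so does our Appendix~\ref{app:conv}. At a fixed rate we need no stability hypothesis on nearly optimal channels.

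Proposition~\ref{prop:ach} proves, for suitably chosen codes, the kind of quadratic mismatch bound that is assumed in \cite{CEG}. When identification is not required, our coefficient need not be optimal. In the finite-alphabet result of \cite{YZ2}, for instance, the relevant dimension is that of the reproduction distributions.

\subsection{Extension to classes without a VC condition}

For identification in Hellinger distance, the optimal redundancy can be described without any parametrization or VC condition.

\begin{theorem}\label{thm:np}
Let $\{P_\theta\}\subseteq\cP_B$.

(a) Suppose that $N$ members of the class form an $\epsilon$-net for $d_u$, where $n^{-1/2}\le\epsilon\le c$ and $\log N\le n\epsilon$. Put $\sigma^2=\epsilon^2+n^{-1}\log(nN)$. Then some zero-memory scheme satisfies, for all $\theta$,
\[
r_n(\theta)\le\tfrac12\log n+\log N+Cn\epsilon^2,\qquad\Pr\nolimits_\theta\{d_H(P_\theta,P_\hth)>C\sigma\}\le n^{-2}.
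\]

(b) Suppose that the class contains $J$ sources at mutual Hellinger distances greater than $2\epsilon$. If $\Pr_\theta\{d_H(P_\theta,P_\hth)>\epsilon\}\le\beta$ for all $\theta$, then
\[
\Big(1+\frac{\log n}{nR}\Big)\sup_\theta r_n(\theta)\ge\tfrac12\log n+(1-\beta)\log J-C .
\]
\end{theorem}

\begin{proof}
Part (b) follows from (\ref{eq:key}) and Fano's inequality. For (a) we use pairwise tests, in the manner of Le Cam and Birg\'e \cite{Bir}. Let $P_1,\dots,P_N$ be the net. With $0/0=0$, put
\[
g_{ij}=\frac{p_i-p_j}{p_i+p_j},\qquad t_{ij}=(P_i-P_j)g_{ij}=(P_i+P_j)g_{ij}^2\ge d_H^2(P_i,P_j).
\]
Say that $j$ {\em passes} if $|(P_{X^n}-P_j)g_{ij}|\le t_{ij}/4+C_0\sigma^2$ for all $i$. If $i$ and $j$ both pass, then $t_{ij}\le4C_0\sigma^2$.

Let $d_u(P_\theta,P_j)\le\epsilon$. By (\ref{eq:hell}), Bernstein's inequality and a union bound, with probability at least $1-n^{-2}$ we have $|(P_{X^n}-P_j)g_{ij}|\le C(\sigma\sqrt{t_{ij}}+\sigma^2)$ for all $i$. On this event $j$ passes, provided that $C_0$ is a large enough constant.

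Give each net point the codebook $\Gamma_0$ of Proposition~\ref{prop:ach}, with $n\tau=\log N$. The encoder sends a passing index and a word of its codebook, chosen to minimize the distortion. If no index passes, it sends any index and $a_*^n$. The index serves as the estimate. The event that $j$ fails contributes at most $\sqrt B$ to the expected block distortion, by the Cauchy--Schwarz inequality, since the distortion never exceeds $\sum_iu(X_i)$. The bound on $r_n$ now follows from both parts of Proposition~\ref{prop:ach}.
\end{proof}

Let $\rho$ be bounded, and let $N(\epsilon)$ be the Hellinger covering number of the class. If $\log N(\epsilon)/\log(1/\epsilon)\to\kappa$, the theorem shows that the minimax value of $r_n$ is $(\frac{\kappa+1}2+o(1))\log n$, among schemes that identify the source uniformly to Hellinger accuracy $n^{-1/2+o(1)}$. If instead $\log N(\epsilon)\asymp\epsilon^{-\omega}$, then identification to accuracy $O(n^{-1/(2+\omega)})$ entails a minimax distortion redundancy of exact order $n^{-2/(2+\omega)}$. Hellinger entropy plays the same role in lossless coding \cite{HO}.

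\subsection{When compression forces identification}

For some classes every good code identifies the source, whether or not it was designed to. Suppose that there are distributions $W_y$ on $\cX$, $y\in\hcX$, with densities $w_y$, such that
\begin{equation}\label{eq:slb}
\E\log\frac{w_Y(X)}{p_\theta(X)}=R-\frac{\E\rho(X,Y)-D_\theta(R)}{s_\theta}
\end{equation}
whenever $X\sim P_\theta$ and $Y$ takes finitely many values. This happens when the Shannon lower bound is tight with a common slope. An example is the class $N(\theta,1)$ under squared error, with $W_y=N(y,e^{-2R})$.

\begin{lemma}\label{lem:force}
Assume (\ref{eq:slb}). Let $\vartheta$ be uniform on $J$ parameters, and let $\vartheta'$ be drawn from the posterior of $\vartheta$ given $S$, conditionally independently of $(\vartheta,X^n)$. Then, for any scheme,
\[
\E\,d_H^2(P_\vartheta,P_{\vartheta'})\le\frac8n\big(\log J+\E r_n(\vartheta)\big).
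\]
\end{lemma}

\begin{proof}
Let $Y^n=\phi(S)$. By (\ref{eq:slb}),
\[
\E D\Big(P_{X^n|\vartheta,S}\,\Big\|\prod_iW_{Y_i}\Big)=I(X^n;S|\vartheta)-nR+\E r_n(\vartheta)\le\E r_n(\vartheta).
\]
Put $\bar P=n^{-1}\sum_iP_{X_i|\vartheta,\vartheta'}$ and $\bar W=n^{-1}\sum_i\E[W_{Y_i}|\vartheta,\vartheta']$. Relative entropy is jointly convex, and it is superadditive when its second argument is a product. Hence
\[
n\E D(\bar P\|\bar W)\le\E r_n(\vartheta),\qquad n\E D(\bar P\|P_\vartheta)\le I(X^n;\vartheta'|\vartheta)\le\log J .
\]
Since $d_H^2\le D$, we get $\E d_H^2(P_\vartheta,\bar W)\le2(\log J+\E r_n(\vartheta))/n$. The triples $(\vartheta,\vartheta',S)$ and $(\vartheta',\vartheta,S)$ have the same law, so $\E d_H^2(P_{\vartheta'},\bar W)$ obeys the same bound. The triangle inequality finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

In the first two examples, $\cX\subseteq\hcX=\R^d$, $\rho$ is a power of the Euclidean distance, the sources are absolutely continuous, and $\sup_\theta P_\theta u^2<\infty$. Both classes are $d_u$-compact, so by Proposition~\ref{prop:ach}(b) each lies in a single $\cP_B$. Their Yatracos classes have VC dimension at most $k+1$ \cite[Sec.~V]{Rag}. We check that $\kappa=k$ and that $d_V(P_\theta,P_\eta)/\|\theta-\eta\|$ is bounded away from zero. Theorems~\ref{thm:main} and~\ref{thm:conv} then show that the minimax value of $r_n$, subject to identification at the rate $n^{-1/2}$, is $\frac{k+1}2\log n+O(1)$.

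\subsection{Mixture classes}

Let $p_\theta=\sum_{i=0}^k\theta_ip_i$, where the densities $p_i$ are linearly independent and $\theta$ ranges over the $k$-dimensional simplex. The triangle inequality in $\R^{k+1}$ gives
\[
(\sqrt{p_\theta}-\sqrt{p_\eta})^2\le\sum_i(\sqrt{\theta_i}-\sqrt{\eta_i})^2p_i .
\]
So the class is a $d_u$-Lipschitz image of part of the $k$-sphere, and $\kappa=k$. The lower bound on $d_V$ follows from the equivalence of norms on the span of the $p_i$.

\subsection{Exponential families}

Let $p_\theta=p\,e^{\theta\cdot h-g(\theta)}$, where $1,h_1,\dots,h_k$ are linearly independent modulo $p$-null sets. Let $\Theta$ be a compact convex body in the interior of the natural parameter space. We have $\|\nabla_\theta\sqrt{p_\theta}\|^2=\frac14\|h-P_\theta h\|^2p_\theta$, and $h$ has bounded fourth moments. By the Cauchy--Schwarz inequality, $\theta\mapsto P_\theta$ is Lipschitz for $d_u$.

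Suppose that $d_V(P_{\theta_m},P_{\eta_m})/\|\theta_m-\eta_m\|\to0$. Along a subsequence, $\theta_m$ and $\eta_m$ have a common limit $\theta$, and their normalized difference tends to a unit vector $e$. Fatou's lemma gives $P_\theta|e\cdot(h-P_\theta h)|=0$, a contradiction.

For example, take a scalar Gaussian source with unknown mean and unknown variance $\sigma^2$, under squared error. The optimal redundancy is $3\sigma^2e^{-2R}n^{-1}\log n+O(n^{-1})$.

\subsection{Densities with moving jumps}

Our last example shows that Corollary~\ref{cor:param}(b) is sharp, even if identification is not required. Let $h_2$ be the binary entropy function.

\begin{theorem}\label{thm:jump}
Let $k\ge1$ and $0<R<h_2(1/4)$. There are a class with $\Theta=[0,1]^k$ and a bounded metric distortion, satisfying all the hypotheses of \cite[Theorem~1]{Rag}, such that every sequence of schemes has
\[
\limsup_{n\to\infty}\frac{r_n(\theta)}{\log n}\ge k+\frac12\qquad\text{for almost every }\theta .
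\]
\end{theorem}

\begin{proof}
Let $\cX=[0,k)\times\{\pm1\}$, viewed as an interval of length $2k$, and take densities with respect to the uniform distribution. For $t\in[0,1]^k$, let $g_t(\omega,\sigma)=\sigma$ if $\omega\in\bigcup_i[i-1,i-1+t_i)$, and $g_t(\omega,\sigma)=-\sigma$ otherwise. Put
\[
p_\theta=1+\tfrac12g_\theta,\qquad\hcX=[0,1]^k\times\{\pm1\},\qquad\rho(x,(t,e))=1+1_{\{g_t(x)\ne e\}} .
\]
Then $\rho$ extends to a metric on the disjoint union of $\cX$ and $\hcX$, with distance $2$ between distinct points of the same alphabet. Direct calculation gives
\[
d_V(P_\theta,P_\eta)=\frac{\|\theta-\eta\|_1}{2k},\qquad d_H^2(P_\theta,P_\eta)=\frac{2-\sqrt3}k\,\|\theta-\eta\|_1 .
\]
Each Yatracos set is a union of at most $k$ intervals, so the VC condition holds. Optimal $n$-block codes exist, because the expected distortion is continuous on the compact space of codebooks.

Define $\beta\in(0,1/4)$ by $h_2(\beta)=h_2(1/4)-R$, and let $\lambda=\log\frac{1-\beta}\beta$. Let $w_{(t,e)}$ equal $2(1-\beta)$ on $\{g_t=e\}$ and $2\beta$ elsewhere. This is a probability density. Since $P_\theta\log p_\theta=\log2-h_2(1/4)$, for $X\sim P_\theta$ and any $Y$ we have
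\[
I(X;Y)\ge\E\log\frac{w_Y(X)}{p_\theta(X)}=R-\lambda\big(\E\rho(X,Y)-1-\beta\big).
\]
Thus $D_\theta(R)\ge1+\beta$. Equality is attained by using only the letters $(\theta,\pm1)$, since $g_\theta(X)$ is a binary source with probabilities $(3/4,1/4)$ under Hamming distortion. Differentiating in $R$ gives $s_\theta=1/\lambda$. So the class lies in one $\cP_B$ and satisfies (\ref{eq:slb}).

Fix $\gamma\in(0,1)$ and $\alpha<1$ with $\alpha k>k-\gamma$. Let $E_n=\{\theta:r_n(\theta)<(k+\frac12-\gamma)\log n\}$. If $E_n$ is nonempty, let $\vartheta$ be uniform on a maximal $n^{-\alpha}$-separated subset, of size $J=O(n^k)$. Lemma~\ref{lem:force} gives $\Pr\{\vartheta\ne\vartheta'\}=O(n^{\alpha-1}\log n)$. By Fano's inequality, $I(\vartheta;S)\ge\log J-O(1)$, and then (\ref{eq:key}) gives $J=O(n^{k-\gamma})$. So $E_n$ lies in a set of volume $O(n^{k-\gamma-\alpha k})$. We conclude as in the proof of Theorem~\ref{thm:conv}(a).
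\end{proof}

\section{Summary and discussion}\label{sec:sum}

Measured in nats per block, the redundancy of joint coding and identification has two parts. A term $\frac12\log n$ is paid even for a known source, and a further $\frac12\log n$ is paid for each Hellinger dimension of the class. The total is $\frac{k+1}2\log n$ for regular $k$-parameter classes, and $(k+\frac12)\log n$ in the worst case allowed by \cite{Rag}.

We have not determined the coefficient of an arbitrary class when identification is dropped, or is required only at an accuracy coarser than $n^{-1/2}$ in Hellinger distance. In Corollary~\ref{cor:param}(c) the order $n^{-1}\log n$ is optimal, but we do not claim that the coefficient is. Finally, our codebooks are random, and we have not considered their complexity.

\appendices

\section{Probabilistic tools}\label{app:tools}

We use the inequalities of Pinsker, Fano and Bernstein, the bounds $d_H^2\le D\le\chi^2$, and the Donsker--Varadhan inequality
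\begin{equation}\label{eq:dv}
Pg\le D(P\|P')+\log P'e^g .
\end{equation}
We also need the following results; see \cite{Dud,DL} for the first and \cite{Pet} for the others.
\begin{enumerate}
\item {\em VC classes.} Let $\cA$ be a countable class of VC dimension at most $V$, and let $P$ be any distribution. Then $\E\sup_{A\in\cA}|P_{X^n}(A)-P(A)|\le C_V/\sqrt n$. For $\epsilon\le1/2$, $\cA$ has an $\epsilon$-net of size at most $\epsilon^{-C_V}$ for the distance $P(A\triangle A')$.
\item {\em Berry--Esseen.} For independent centered $\xi_i$ with total variance $\sigma^2$, the distribution function of $\sum\xi_i/\sigma$ is within $C\sum\E|\xi_i|^3/\sigma^3$ of the standard normal one, with $C$ absolute.
\item {\em Kolmogorov--Rogozin.} Let the $\xi_i$ be independent, and suppose that $\xi_i$ lies in each closed interval of length $a$ with probability at most $1-\pi_i$. Then $\sum\xi_i$ lies in each such interval with probability at most $C(\sum\pi_i)^{-1/2}$, with $C$ absolute.
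\item {\em Rosenthal.} If $|g|\le1$, $Pg^2\le\sigma^2$ and $q\ge2$, then $\E|\sqrt n(P_{X^n}-P)g|^q\le C_q(\sigma^q+n^{1-q/2}\sigma^2)$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Let $\xi_1,\dots,\xi_m$ be independent, with $\E e^{|\xi_i|}\le b$ and $\mathrm{Var}\,\xi_i\ge1/b$, and let $\Sigma=\sum(\xi_i-\E\xi_i)$. There are $c,C$, depending only on $b$, such that for $m\ge C$ and $|z|\le cm$,
\[
\Pr\{z\le\Sigma\le z+C\}\ge c\,m^{-1/2}e^{-Cz^2/m}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda(t)=\log\E e^{t\Sigma}\ge0$, and tilt the law by $e^{t\Sigma-\Lambda(t)}$. For $|t|\le t_0(b)$, the tilted variables are independent, with variances in $[1/(2b),C]$ and third absolute central moments at most $C$. If $|z|\le mt_0/(2b)$, there is therefore a $t$ with $\Lambda'(t)=z$ and $|t|\le2b|z|/m$. By the Berry--Esseen theorem, for $w\le\sqrt m$ the tilted probability of $\{z\le\Sigma\le z+w\}$ is at least $(cw-C)/\sqrt m$. Fix $w$ so that $cw-C\ge1$. Undoing the tilt costs a factor of at least $e^{-tz-|t|w}$.
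\end{proof}

\section{Nearly optimal test channels}\label{app:gibbs}

Fix $\lambda>0$. For a distribution $Q$ on $\hcX$, define
\[
f_Q(x)=-\log\int e^{-\lambda\rho(x,y)}dQ(y),\qquad\imath_Q(x,y)=f_Q(x)-\lambda\rho(x,y),
\]
the channel $dQ_x=e^{\imath_Q(x,\cdot)}dQ$, and $m_Q(x)=Q_x\imath_Q(x,\cdot)=D(Q_x\|Q)$. Jensen's inequality and (\ref{eq:growth}) give
\begin{equation}\label{eq:basic}
0\le m_Q\le f_Q\le\lambda(u+Qv),\qquad\imath_Q(x,y)\le f_Q(x),\qquad Q_xe^{-\imath_Q(x,\cdot)}=1 .
\end{equation}
For any channel $\Pi$ with finite distortion on a source $P$,
\begin{equation}\label{eq:gibbs}
\int D(\Pi_x\|Q)\,dP+\lambda\E_\Pi\rho=Pf_Q+\int D(\Pi_x\|Q_x)\,dP .
\end{equation}
Minimizing over $\Pi$ and $Q$ gives the standard formula
\begin{equation}\label{eq:F}
\inf_QPf_Q=\inf_{r\ge0}[r+\lambda D_P(r)]\le R+\lambda D_P(R),
\end{equation}
with equality if $\lambda=1/s_P$. Part (b) of the next lemma is a form of Csisz\'ar's representation \cite{Csi}.

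\begin{lemma}\label{lem:gibbs}
Let $P\in\cP_B$, $\lambda=1/s_P$ and $F=R+\lambda D_P(R)$.

(a) For every $\gamma>0$ there is a $Q$ with $Qv\le C$, $Pf_Q\le F+\gamma$ and $|Pm_Q-R|\le\gamma$.

(b) There is an $f$ with $0\le f\le Cu$, $Pf=F$ and $Pe^{f-\lambda\rho(\cdot,y)}\le1$ for every $y$.
\end{lemma}

\begin{proof}
(a) Let $0<\beta\le1$. Take a channel $\Pi$ with mutual information at most $R$ and distortion at most $D_P(R)+\beta$, and let $Q$ be its output law. By (\ref{eq:growth}), $Qv\le C$. By (\ref{eq:gibbs}) and (\ref{eq:F}), both $Pf_Q-F$ and $\int D(\Pi_x\|Q_x)dP$ lie in $[0,\lambda\beta]$. Hence $|\E_\Pi\imath_Q-R|\le\lambda\beta$.

Now replace $\Pi_x$ by $Q_x$. The positive part of $\imath_Q$ is at most $Cu(x)$, so its mean changes by at most $C\sqrt\beta$, by the Pinsker and Cauchy--Schwarz inequalities. Under the channel $Q_x$, the negative part $\xi$ has $\E e^\xi\le2$, and so $\log\E e^{t(\xi-\E\xi)}\le Ct^2$ for $|t|\le1/2$. By (\ref{eq:dv}) with $t=\pm\sqrt\beta/2$, its mean also changes by at most $C\sqrt\beta$. Thus $|Pm_Q-R|\le C\sqrt\beta$. Take $\beta$ small.

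(b) Let $Q_j$ be given by (a) with $\gamma=1/j$, and put $f_j=f_{Q_j}$. We have
\[
f_{(Q_i+Q_j)/2}=\tfrac12(f_i+f_j)-\log\cosh\tfrac12(f_i-f_j),
\]
and the left side has mean at least $F$. So $(f_j)$ is Cauchy in probability, and a subsequence converges a.s.\ to some $f$ with $0\le f\le Cu$. By dominated convergence, $Pf=F$. Apply (\ref{eq:F}) to $(1-t)Q_j+t\delta_y$, where $0<t<1/2$, and use dominated convergence again. This gives $P\log(1-t+te^{f-\lambda\rho(\cdot,y)})\le0$. Divide by $t$, let $t\to0$, and use Fatou's lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}

Let $\lambda=1/s$. Take $Q$ from Lemma~\ref{lem:gibbs}(a) for $P_0$, with $\gamma=\epsilon^2$, and write $f,m,\imath$ for $f_Q,m_Q,\imath_Q$. We extend $\imath$ additively to blocks. The upper bound on $\epsilon$ is chosen last; it also makes $n$ large.

{\em Step 1: erasures.} Adjoin to $\cX$ a letter $*$ with $\rho(*,y)=v(y)$ and $u(*)=1$. Both (\ref{eq:growth}) and (\ref{eq:basic}) remain valid. Given $P$ with $d_u(P,P_0)\le\epsilon$, let $q=\min(p,2p_0)$. Pointwise, $p-q\le12(\sqrt p-\sqrt{p_0})^2$ and $(q-p_0)^2\le6p_0(\sqrt p-\sqrt{p_0})^2$. Hence
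\begin{equation}\label{eq:q}
\int u\,(p-q)\le12\epsilon^2,\qquad\int\frac{(q-p_0)^2}{p_0}\le6\epsilon^2 .
\end{equation}
Independently for each $i$, keep $X_i$ with probability $q(X_i)/p(X_i)$, and otherwise replace it by $*$. The result $\bar X^n$ is i.i.d.\ with some law $\bar P$, and $\bar Pu^2\le2B+1$. For all $y^n$ simultaneously,
\[
\rho(X^n,y^n)\le\rho(\bar X^n,y^n)+\sum_{i:\bar X_i=*}u(X_i),
\]
and the last sum has mean at most $12n\epsilon^2$. So it suffices to prove (\ref{eq:ach}) with $\bar X^n$ on the left side.

Let $\bar P_0=(1-\epsilon^2)P_0+\epsilon^2\delta_*$. We claim that
\begin{equation}\label{eq:three}
D(\bar P\|\bar P_0)\le C\epsilon^2,\qquad|\bar Pm-R|\le C\epsilon,\qquad\bar Pf\le R+\lambda D_P(R)+C\epsilon^2 .
\end{equation}
The first bound follows from (\ref{eq:q}) and $D\le\chi^2$. The second follows from (\ref{eq:q}), $m\le Cu$ and the Cauchy--Schwarz inequality.

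The third is the quadratic mismatch bound. Its proof resembles that of Barron and Cover \cite{BC} for log-optimal portfolios. Take any $Q'$ with $Pf_{Q'}<\infty$, and let $g=e^{f-f_{Q'}}$. Since $Q$ is nearly optimal for $P_0$,
\[
P_0\log\frac{1+g}2=P_0f-P_0f_{(Q+Q')/2}\le\epsilon^2 .
\]
For $0\le r\le2$, inequality (\ref{eq:dv}) for the two-point laws $(\frac r2,1-\frac r2)$ and $(\frac12,\frac12)$ gives
\[
r\log g\le2\log\frac{1+g}2+2(r-1)^2 .
\]
Put $r=q/p_0$ and integrate against $P_0$ to get $\int q\,(f-f_{Q'})\le14\epsilon^2$. As $q\le p$ and $f_{Q'}\ge0$, we have $\int qf\le Pf_{Q'}+14\epsilon^2$. Take the infimum over $Q'$, use (\ref{eq:F}), and add $\bar P(*)f(*)\le C\epsilon^2$. This proves (\ref{eq:three}).

{\em Step 2: letters with nondegenerate information density.} Let $G=\{x:u(x)\le b,\ m(x)\ge R/2\}$. Since $m\le Cu$,
\[
R-C\epsilon\le\bar Pm\le R/2+Cb\,\bar P(G)+C/b .
\]
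Fix a large constant $b$. Then $\bar P(G)\ge2c_0$ for a constant $c_0>0$.

Let $\xi=\imath(x,Y)$ with $Y\sim Q_x$. By (\ref{eq:basic}), $\E\xi^2\le Cu(x)^2$ for all $x$, and $\E e^{|\xi|}\le C$ for $x\in G$. Markov's inequality gives $Q\{\imath(x,\cdot)>R/4\}\le e^{-R/4}$, and $Qv\le C$. So $Q\{\imath(x,\cdot)\le R/4,\ v\le b'\}\ge c$ for a large constant $b'$. For $x\in G$ we have $\imath\ge-\lambda(b+b')$ on this set, whence $\Pr\{\xi\le R/4\}\ge c$. Since $\E\xi\ge R/2$, it follows that $\mathrm{Var}\,\xi\ge c$. Thus Lemma~\ref{lem:local} applies to the letters in $G$.

{\em Step 3: random coding.} Define $U=U(x^n)\ge0$ by
\[
U^2=\Big(\sum_im(x_i)-nR\Big)^2+\sum_iu(x_i)^2+n^2\epsilon^2 .
\]
For a small constant $c_1$, let $T$ be the set of $x^n$ that have $U\le c_1n$ and at least $c_0n$ letters in $G$. Neither $U$ nor $T$ depends on $P$. By (\ref{eq:three}), $n\epsilon^2\ge1$ and Chebyshev's inequality,
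\begin{equation}\label{eq:T}
\E_{\bar P}U^2\le Cn^2\epsilon^2,\qquad\bar P^n(T^c)\le C\epsilon^2 .
\end{equation}
Put $t_l=n(R-\tau)-l-\frac12\log n$, so that $|t_l-nR|\le3n\epsilon\le3U$.

Fix $x^n\in T$ and $0\le z\le c_1n$, and let $Y^n\sim\prod_iQ_{x_i}$. With probability at least $1/2$, the sum of $\imath(x_i,Y_i)$ over $x_i\notin G$ is within $CU$ of its mean. Condition on such a value. To bring the total to $t_l-z$, the sum over $x_i\in G$ must deviate from its mean by at most $CU+z$. If $c_1$ is small, Lemma~\ref{lem:local} applies, and
\[
\Pr\{t_l-z\le\imath(x^n,Y^n)\le t_l-z+C\}\ge cn^{-1/2}e^{-C_1(U^2+z^2)/n}.
\]
The constant $C_1$ does not depend on $c_1$, so we may assume $C_1c_1\le1/2$. Changing measure to $Q^n$ gives
\[
Q^n\{y^n:\imath(x^n,y^n)\ge t_l-z\}\ge cn^{-1/2}\exp\big(-t_l+z/2-C_1U^2/n\big).
\]

Let $\Gamma_l$ consist of $a_*^n$ and $\lfloor e^{n(R-\tau)-l}\rfloor-1\ge\frac12\sqrt n\,e^{t_l}$ independent draws from $Q^n$. Define the truncated shortfalls
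\[
Z_l(x^n)=\min\Big\{c_1n,\ \big(t_l-\max_{y^n\in\Gamma_l}\imath(x^n,y^n)\big)_+\Big\},\qquad Z=\max_l(Z_l-l)\ge0 .
\]
For $x^n\in T$ and all $z\ge0$, the probability over the codebooks that $Z_l>z$ is at most $\exp(-ce^{z/2-C_1U^2/n})$. So the codebook average of $\exp(Z_l-2C_1U^2/n)$ is at most $C$. Let $\Psi=1_T\,(Z-2C_1U^2/n)_+$. For every $x^n$, the codebook average of $e^\Psi$ is at most $1+C\sum_le^{-l}$. We may therefore fix codebooks, independently of $P$, with $\E_{\bar P_0}e^\Psi\le C$.

{\em Step 4: conclusion.} By (\ref{eq:dv}) and (\ref{eq:three}), $\E_{\bar P}\Psi\le Cn\epsilon^2$. With (\ref{eq:T}), this gives $\E_{\bar P}[Z1_T]\le Cn\epsilon^2$. So the event $\cE=T\cap\{Z<c_1n/2\}$ has $\bar P^n(\cE^c)\le C\epsilon^2$. On $\cE$ we have $Z_l\le Z+n\epsilon<c_1n$, so no $Z_l$ is truncated, and
\[
\lambda\rho(x^n,\Gamma_l)=\sum_if(x_i)-\max_{y^n\in\Gamma_l}\imath(x^n,y^n)\le\sum_if(x_i)-t_0+2l+Z .
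\]
Off $\cE$ we use the word $a_*^n$. Since $f\ge0$, in all cases
\[
\lambda\max_l\{\rho(x^n,\Gamma_l)-2sl\}\le\sum_if(x_i)-t_0+Z1_T+\Big(t_0+\lambda\sum_iu(x_i)\Big)1_{\cE^c}.
\]
Centering $\sum_iu(x_i)$ and using the Cauchy--Schwarz inequality, we bound the mean of the last term by
\[
Cn\bar P^n(\cE^c)+C\sqrt{n\bar P^n(\cE^c)}\le Cn\epsilon^2 .
\]
By (\ref{eq:three}), $n\bar Pf-t_0\le n\lambda D_P(R)+n\tau+\frac12\log n+Cn\epsilon^2$. This proves (a).

For (b), fix $\epsilon$, take $\tau=\pm\epsilon$ and $l=0$, and let $n\to\infty$. The converse source coding theorem gives $D_P(R-\tau)\le D_P(R)+s\tau+C\epsilon^2$. If $-s'$ is any subgradient of $D_P$ at $R$, then also $D_P(R-\tau)\ge D_P(R)+s'\tau$. Hence $|s'-s|\le C\epsilon$. Taking $P=P_0$ and $\epsilon\to0$ shows that the subgradient of $D_{P_0}$ at $R$ is unique.\hfill$\square$

\section{Proof of Proposition~\ref{prop:conv}}\label{app:conv}

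Write $P=P_\theta$, $\lambda=1/s_\theta$ and $r=r_n(\theta)$. Take $f$ from Lemma~\ref{lem:gibbs}(b), and let $\ell(x,y)=f(x)-\lambda\rho(x,y)$, extended additively to blocks. Since $Pe^{\ell(\cdot,y)}\le1$,
\begin{equation}\label{eq:markov}
P^n\{\ell(X^n,y^n)\ge t\}\le e^{-t}\qquad\text{for all }y^n,\,t .
\end{equation}
Choose a constant $b$ with $P(f-b)_+\le R/16$, and let
\[
T=\Big\{x^n:\sum_iu(x_i)\le(B+1)n,\ \sum_i(f(x_i)-b)_+\le nR/8\Big\}.
\]
By Chebyshev's inequality, $P^n(T^c)\le C/n$. We first show that, for all $y^n$ and $t$,
\begin{equation}\label{eq:gain}
P^n(A)\le Cn^{-1/2}e^{-t},\qquad\text{where }A=\{x^n\in T:\ell(x^n,y^n)\ge\max(t,nR/2)\}.
\end{equation}

Assume that $A$ is nonempty, and put $\ell_i=\ell(x_i,y_i)$ and $\beta=R/(24b)$. We have
\[
\ell_i\le R/4+(f(x_i)-b)_++b\,1_{\{\ell_i>R/4\}},
\]
so on $A$ at least $3\beta n$ of the $\ell_i$ exceed $R/4$. Any $x^n\in A$ also has $\lambda\rho(x^n,y^n)\le\sum_if(x_i)\le Cn$, so $\sum_iv(y_i)\le Cn$ by (\ref{eq:growth}). For a large constant $b'$, the set $I=\{i:v(y_i)\le b'\}$ therefore omits at most $\beta n$ indices. On $A$, at least $2\beta n$ indices $i\in I$ have $\ell_i>R/4$.

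Let $\tilde P=\prod_i\tilde P_i$, where $d\tilde P_i$ is proportional to $e^{\ell_i}dP$. The normalizing constants are at most $1$, so $dP^n\le e^{-\ell}d\tilde P$. Put $\pi_i=\tilde P_i\{\ell_i>R/4\}$.

If $\sum_{i\in I}\pi_i\le\beta n$, Chebyshev's inequality gives $\tilde P(A)\le C/n$, and (\ref{eq:gain}) follows.

Suppose instead that $\sum_{i\in I}\pi_i>\beta n$. By Markov's inequality, $P\{\ell_i\le R/8\}\ge1-e^{-R/8}$. So $P\{\ell_i\le R/8,\ u\le b''\}\ge c$ for a large constant $b''$. For $i\in I$ we have $\ell_i\ge-\lambda(b'+b'')$ on this set, whence $\tilde P_i\{\ell_i\le R/8\}\ge c$. A closed interval of length $R/8$ misses either $(-\infty,R/8]$ or $(R/4,\infty)$. It therefore contains $\ell_i$ with $\tilde P_i$-probability at most $1-c\pi_i$. By the Kolmogorov--Rogozin inequality, it contains $\sum_i\ell_i$ with $\tilde P$-probability at most $C/\sqrt n$. Hence $P^n(A)\le Cn^{-1/2}\sum_{j\ge0}e^{-t-jR/8}$, which completes the proof of (\ref{eq:gain}).

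Now let $L=\ell(X^n,\phi(S))$, so that $\E L=nR-r$. Let $\mu$ be the law of $S$, and put
\[
\cE=\{X^n\in T,\ L\ge nR/2\},\qquad\Xi=L+\log\mu(S)+\tfrac12(\log n)1_{\cE}.
\]
Take a union bound over the messages, using (\ref{eq:gain}) on $\cE$ and (\ref{eq:markov}) off it. This gives $\Pr\{\Xi\ge z\}\le Ce^{-z}$, so $\E\Xi\le C$. In other words,
\[
r\ge nR-H_\theta(S)+\tfrac12\Pr(\cE)\log n-C .
\]
Finally, (\ref{eq:markov}) gives $\Pr\{L\ge nR+z\}\le e^{-z}$. Hence $\E(nR-L)_+=r+\E(L-nR)_+\le r+1$, and
\[
\Pr(\cE^c)\le\frac Cn+\frac{2(r+1)}{nR}.
\]
Combining the last two displays proves the proposition.\hfill$\square$

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

We quantize the increments in Dudley's chaining \cite{Dud}. Constants here depend only on $V,N_0,\kappa$. Let $n\ge2$ and $m_0=\lceil\log_4n\rceil$. Put $\cB_0=\{\emptyset\}$ and $\cB_{m_0}=\cA_n$. For $0<m<m_0$, let $\cB_m$ be a smallest $4^{-m}$-net of $\cA_n$ for the distance $P_j(A\triangle A')$. By the VC covering bound and $|\cA_n|\le N_0^2n^\kappa$, we have $|\cB_m|\le e^{am}$ for a constant $a$.

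For $m\ge1$ and $A\in\cB_m$, choose $A'\in\cB_{m-1}$ with $P_j(A\triangle A')\le4^{1-m}$, and put
\[
G_{m,A}(x^n)=\sqrt n\,(P_{x^n}-P_j)(1_A-1_{A'}).
\]
Let $z_{m,A}$ be $2^{m/2}G_{m,A}$ rounded toward zero, and let $z(x^n)$ be the array of these integers. If $z(x^n)=z(\tilde x^n)$, telescoping along a chain gives
\[
\sqrt n\,\|P_{x^n}-P_{\tilde x^n}\|_n\le2\sum_{m\ge1}2^{-m/2}<5 .
\]
For each value of $z$, pick one $\tilde x^n$ with that value, and let $i(z)$ minimize $\|P_i-P_{\tilde x^n}\|_n$. Then $i_j(x^n)=i(z(x^n))$ is plausible for $x^n$.

Let $d_H(P,P_j)\le n^{-1/2}$, and note that $n^{-1/2}\le2^{1-m}$ for $m\le m_0$. By (\ref{eq:hell}), $P(A\triangle A')\le16\cdot4^{-m}$ and $|\E_PG_{m,A}|\le6\cdot2^{-m}$. Rosenthal's inequality gives $\E_P|G_{m,A}|^q\le C_q2^{-mq}$ for $q\ge2$. Therefore
\[
\E_P|z_{m,A}|\le\E_P|2^{m/2}G_{m,A}|^q\le C_q2^{-mq/2}.
\]
Let $\Lambda(z)=1+(a+2)\sum_{m,A}m|z_{m,A}|$. Choosing $q$ with $2^{q/2}>e^a$, we get $\E_P\Lambda(z(X^n))\le C$. Moreover,
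\[
\sum_ze^{-\Lambda(z)}\le e^{-1}\prod_{m\ge1}\big(1+4e^{-(a+2)m}\big)^{e^{am}}\le\exp\Big(-1+4\sum_{m\ge1}e^{-2m}\Big)\le1 .
\]
Finally, put
\[
l_j(i)=\Big\lceil-\log\Big(\frac1{2N}+\frac12\sum_{z:\,i(z)=i}e^{-\Lambda(z)}\Big)\Big\rceil .
\]
Then $\sum_ie^{-l_j(i)}\le1$, $0\le l_j(i)\le\log N+2$ and $l_j(i(z))\le\Lambda(z)+2$, as required.\hfill$\square$

\end{document}
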